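\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace{1cm} \ensuremath{\Box}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\ve}{\varepsilon}

\title{The Batyrev--Manin conjecture on Gushel--Mukai \\
sixfolds and other double Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{quote}
\small A nonsingular double cover of the Grassmannian
$\mathrm{Gr}(2,n)$, branched along a quadric section, is expected to
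have about $B^{n-1}$ rational points of height at most $B$. Assuming
the Lindel\"of hypothesis for quadratic Dirichlet $L$-functions, we
show that this exponent is correct for all Gushel--Mukai sixfolds,
which form the case $n=5$, and for general covers with $n$ odd. For
each even $n\ge6$ we prove it unconditionally, for a nonempty open
set of real moduli.
\end{quote}

\section{Introduction}

Fix $n\ge5$, and let $G\subseteq\PP(\wedge^2\QQ^n)$ be the
Grassmannian of two-dimensional subspaces of $\QQ^n$. Let $Q$ be a
quadratic form on $\wedge^2\ZZ^n$, with an integer matrix, which cuts
out a nonsingular divisor $Z$ on $G$. Let $V$ be the variety of
points $\bx=[y,\omega]$ satisfying
\[
\begin{array}{l}
0=\omega\wedge\omega,\\
0=y^2-Q(\omega).
\end{array}
\]
It is a double cover of $G$ branched along $Z$. We suppose throughout
that $V(\RR)\neq\emptyset$. When $n=5$ it is a Gushel--Mukai sixfold
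in $\PP^{10}$, and every nonsingular Gushel--Mukai sixfold with a
rational point has this shape; see \cite{DK}.

The height of a rational point of $V$ is the Euclidean length $|\bx|$
of a primitive integer vector representing it. For a nonempty Zariski
open set $U\subseteq V$, put
\[
N_U(B)=\#\{\bx\in U(\QQ):|\bx|\le B\}.
\]
According to Manin's conjecture \cite{FMT}, this count should be
asymptotic to a constant multiple of $B^{n-1}$ once a thin set has
been removed. The conjecture of Batyrev and Manin \cite{BM} concerns
the exponent alone. For odd $n$ we need the following assumption.

\medskip

\noindent\textbf{Hypothesis L.} \textit{For every $\ve>0$ we have
$L(\frac12+it,\chi)\ll_\ve(k(1+|t|))^\ve$, uniformly for real $t$ and
real primitive characters $\chi$ modulo $k$.}

\medskip

\noindent Our main result is this:

\begin{theorem}\label{thm GM}
Let $n=5$ and assume Hypothesis L. Then for every $U$ and every
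$\ve>0$ we have $B^{4-\ve}\ll N_U(B)\ll B^{4+\ve}$ as $B\to\infty$.
\end{theorem}

For nonzero $\bu\in\CC^n$, let $Q_\bu$ be the restriction of $Q$ to
the $(n-1)$-dimensional space $\bu\wedge\CC^n$. Call $Q$
\textit{admissible} if $n\le6$, or if every $Q_\bu$ has corank at
most $n/2$. We shall see that a general $Q$ is admissible.

\begin{theorem}\label{thm all}
Let $n\ge6$ and let $Q$ be admissible. If $n$ is odd, assume
Hypothesis L. If $n$ is even, assume that $Q(\omega)>0$ for all
$[\omega]\in G(\RR)$. Then for every $U$ and every $\ve>0$ we have
$B^{n-1-\ve}\ll N_U(B)\ll B^{n-1+\ve}$ as $B\to\infty$.
\end{theorem}

Sharp bounds have often been found by cutting a variety into conics
or quadrics and counting uniformly on the pieces. In this way Leung
\cite{Leung}, refining work of Salberger, found the order of
magnitude for one quartic del Pezzo surface. De la Bret\`eche and
Browning \cite{BB} then obtained the asymptotic formula for that
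surface, and Browning and Sofos \cite{BS} the order of magnitude for
quartic del Pezzo surfaces with a rational conic. Browning and
Heath-Brown \cite{BHB} have treated a bundle of quadric surfaces.

Our varieties have Picard rank one, so they carry no fibration. Nor
are they complete intersections, so the known results on systems of
quadrics \cite{LMV,KY} do not apply. Schmidt's count of points on $G$
\cite{Schmidt} gives $N_V(B)\ll B^n$, and the sieve of Browning and
Loughran \cite{BL} gives $o(B^n)$. We know of no earlier
determination of the exponent for a nonsingular Gushel--Mukai
sixfold. The nearest analogue of Theorem \ref{thm GM} is the bound
$O(B^{3+\ve})$ of Hooley \cite{Hooley} and Heath-Brown \cite{HB98}
for the Fermat cubic fourfold, which assumes the Riemann hypothesis
for Hasse--Weil $L$-functions.

In place of a fibration we attach to each point the shortest integer
vector $\bu$ in its plane, as in \cite{Schmidt}. The points whose
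plane contains a given $\bu$ form a quadric in $n$ variables. We
count on it by the delta method \cite{DFI,HB96}, using cancellation
in the sum over moduli as in \cite{HB96,LMV}. Two further arguments
make the count uniform enough. A determinant inequality (Lemma
\ref{lem lattice}) controls the primes of bad reduction, the small
real eigenvalues and the shape of the lattice all at once. The
secondary main term which occurs for odd $n$ \cite{Tran} is never
estimated. We cancel it by comparing the heights $B$ and $B/2$, and
then argue by induction on the exponent.

We do not obtain an asymptotic formula. A typical point has
$|\bu|\asymp B^{1/2}$, and for such $\bu$ our error term has the same
size as the main term, up to a factor $B^\ve$.

Implied constants may depend on $Q$, $U$, the weight $w$ introduced
below, and the parameters $\ve$, $\eta$, $\delta$ and $A$. They never
depend on $\bu$. As usual $\ve$ is arbitrarily small and may change
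from line to line, $A$ is arbitrarily large, and
$e_q(t)=e(t/q)=e^{2\pi it/q}$. The two theorems are proved together,
and their hypotheses are in force from now on.

\section{The exponent $n-1$}

Let $H$ be the hyperplane class. Since $-K_G=nH$ and $Z\sim2H$, we
have $-K_V=(n-1)H$, and $H$ generates the Picard group of $V$ by the
Lefschetz theorem. This accounts for the predicted order $B^{n-1}$.
We shall also need some facts about the forms $Q_\bu$.

\begin{lemma}\label{lem geometry}
The locus of $[\bu]\in\PP^{n-1}$ at which $Q_\bu$ has corank at least
$k$ has codimension at least $k$. No $Q_\bu$ vanishes identically.
\end{lemma}

\noindent PROOF. Let $Y$ be the variety of pairs $([\bu],[\omega])$
with $[\omega]\in Z$ and $\bu$ in the plane $\omega$. It is a
$\PP^1$-bundle over $Z$, so it is nonsingular. It is also the family
of quadrics $Q_\bu=0$ inside a $\PP^{n-2}$-bundle over $\PP^{n-1}$.

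Take a nonsingular point $[\bu]$ of the locus where the corank is
exactly $k$, and let $c$ be the codimension there. In a local
trivialization, the derivatives of $Q_\bu$ along this locus vanish on
$\ker Q_\bu$. Hence the derivatives in all directions restrict to a
linear system on $\PP(\ker Q_\bu)=\PP^{k-1}$ spanned by $c$ quadrics.
A base point would be a singular point of $Y$, so $c\ge k$.

If $Q_\bu=0$, then $Z$ contains a linear space of codimension $n-3$.
Since $2(n-3)<\dim Z$, the Lefschetz theorem shows that its class is
the restriction of an integral class on $G$. Its degree is then even,
because $Z\sim2H$. This is absurd. \qed

\medskip

The map $Q\mapsto Q_\bu$ is surjective for each $\bu$. So for general
$Q$ the corank never reaches a value $k$ with $k(k+1)/2>n-1$. Every
$k>n/2$ is such a value, and thus a general $Q$ is admissible.

Now let $\bu\in\ZZ^n$ be primitive. The integer points of
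$\bu\wedge\RR^n$ form the lattice $\Lambda_\bu=\bu\wedge\ZZ^n$, which
is generated by vectors of length at most $|\bu|$. Put
$L_\bu=\ZZ\oplus\Lambda_\bu$. If $\Gamma\subseteq\ZZ^n$ has rank
$i+1$ and contains $\bu$, then
$\det(\bu\wedge\Gamma)=|\bu|^{i-1}\det\Gamma$. It follows that
\begin{equation}\label{eq dets}
\det L_\bu=|\bu|^{n-2},\qquad
\det L'\ge\det(L'\cap\Lambda_\bu)\ge|\bu|^{j-2}
\end{equation}
for every sublattice $L'\subseteq L_\bu$ of rank $j$.

If $\bx=(y,\omega)$ is a primitive integer point on the cone over
$V$, then $\omega$ is primitive and $|\omega|\asymp|\bx|$. The
integer points in the plane $\omega$ form a lattice of determinant
$|\omega|$. Hence $\bx\in L_\bu$ for some primitive $\bu$ with
$|\bu|\le2|\bx|^{1/2}$, and
\begin{equation}\label{eq incidence}
\#\{\bu\mbox{ primitive}:|\bu|\le T,\ \bx\in L_\bu\}\ll1+T^2/|\bx|.
\end{equation}

Write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. The $n\times n$
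matrix with entries $Q(\bu\wedge\be_i,\bu\wedge\be_j)$ annihilates
$\bu$. Its adjugate is therefore $F(\bu)\bu\bu^T$ for an integer form
$F$ of degree $2n-4$, which is not identically zero by Lemma
\ref{lem geometry}. For primitive $\bu$, this matrix is equivalent to
a Gram matrix of $Q$ on $\Lambda_\bu$ bordered by zeros, and $F(\bu)$
is the determinant of the Gram matrix.

Suppose $F(\bu)\neq0$. Let $e_1\mid\cdots\mid e_{n-1}$ be the
elementary divisors of the Gram matrix, and let
$\lambda_1\ge\cdots\ge\lambda_{n-1}$ be the absolute values of the
eigenvalues of $Q$ on the Euclidean space $\bu\wedge\RR^n$. Then
$\lambda_1\ll1$ and
\begin{equation}\label{eq F}
|F(\bu)|=e_1\cdots e_{n-1}=|\bu|^{2n-4}\lambda_1\cdots\lambda_{n-1}.
\end{equation}
If every complex $Q_\bu$ has rank at least $i$, then $e_i\ll1$ by the
Nullstellensatz and $\lambda_i\gg1$ by compactness. Put
\[
k=\lfloor n/2\rfloor,\qquad l=n-1-k,\qquad g_\bu=e_l/\lambda_l.
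\]
For $n\ge7$, admissibility gives $g_\bu\asymp1$. For $n=5$ or $6$ we
have $l=2$. So in all cases Lemma \ref{lem geometry} yields
\begin{equation}\label{eq small i}
g_\bu\gg1,\qquad e_i\asymp\lambda_i\asymp1\quad\mbox{for }i<l.
\end{equation}

\section{The cardinality $N_\bu(B)$}

\subsection{Preliminaries}

Fix a smooth compactly supported function $w\ge0$ on
$\RR\oplus\wedge^2\RR^n$ which vanishes near the origin. Put
$f(y,\omega)=y^2-Q(\omega)$ and
\[
N_\bu(B)=\sum_{\bx\in L_\bu,\ f(\bx)=0}w(\bx/B).
\]
In this section $\bu$ is primitive with $F(\bu)\neq0$. We write
$L=L_\bu$, $F=F(\bu)$ and $E=L\otimes\RR$, and a star on a lattice
denotes its dual in $E$. On $E$ we have $f(\bx)=M\bx\cdot\bx$, where
$M$ is a symmetric operator with eigenvalues $1$ and $\pm\lambda_i$,
and $ML\subseteq L^*$. For $\bc\in L^*$ and $z\ge1$, define
\begin{align*}
S_q(\bc)&=\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\ \sum_{\bx\in L/qL}
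e_q\big(af(\bx)+\bc\cdot\bx\big),\\
D(\bc)&=F\,(M^{-1}\bc\cdot\bc)\in\ZZ,\qquad\quad
P_z=(M^2+z^{-2})^{1/2}.
\end{align*}
Finally, put
\[
w_1(\omega)=\frac{w(\sqrt{Q(\omega)},\omega)+w(-\sqrt{Q(\omega)},\omega)}
{\sqrt{Q(\omega)}},\qquad
\sigma_\infty=\frac12\int_{\bu\wedge\RR^n}w_1(\omega)\,d\omega,
\]
where $w_1(\omega)=0$ if $Q(\omega)\le0$.

\begin{lemma}\label{lem delta}
There are functions $J(r,\bc)$, smooth in $r>0$ and independent of
$B$, such that for $B\ge2$ we have
\begin{equation}\label{eq delta}
N_\bu(B)=\frac{B^{n-2}}{\det L}\sum_{\bc\in L^*}\sum_{q\ge1}
\frac{S_q(\bc)}{q^n}J\Big(\frac qB,\bc\Big)+O(1).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] Both $J(r,\bc)$ and $r\,\partial_rJ(r,\bc)$ are
\[
\ll\int_1^\infty\frac{(1+rz)^{-A}}{z^{n/2}(\det P_z)^{1/2}}
\Big(1+\frac{|P_z^{-1}\bc|}{rz}\Big)^{-A}dz.
\]
\item[(b)] If $w$ vanishes near the hyperplane $y=0$, then
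$J(r,\bo)=\sigma_\infty+O(\min(r,1))$.
\item[(c)] If $n$ is even, $\bc\neq\bo$ and $D(\bc)=0$, then
$J(r,\bc)=0$.
\end{enumerate}
\end{lemma}

\noindent PROOF. Suppose first that $n$ is odd. By
\cite[Theorem 1]{HB96}, the indicator function of $m=0$ on the
integers equals
\[
\frac{c_B}{B^2}\sum_{q\ge1}\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}
e_q(am)\,h\Big(\frac qB,\frac m{B^2}\Big).
\]
Here $c_B=1+O(B^{-A})$, and the smooth function $h(r,t)$ vanishes for
$r>\max(1,2|t|)$. Poisson summation gives (\ref{eq delta}) with
\[
J(r,\bc)=\int_Ew(\bx)h(r,f(\bx))e(-\bc\cdot\bx/r)\,d\bx.
\]
Only bounded values of $r$ and $t$ occur. For these,
\cite[Lemma 5]{HB96} gives
\begin{equation}\label{eq h}
\partial_r^i\partial_t^jh(r,t)\ll_{i,j}r^{-1-i-j}(1+|t|/r)^{-A}.
\end{equation}
So, after multiplication by a fixed cutoff in $t$, the function $h$
has a Fourier transform $p(r,\zeta)\ll(1+r|\zeta|)^{-A}$. We then
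have $J(r,\bc)=\int p(r,\zeta)I_w(\zeta,\bc/r)\,d\zeta$, where
\[
I_w(\zeta,\bv)=\int_Ew(\bx)e(\zeta f(\bx)-\bv\cdot\bx)\,d\bx.
\]
Put $z=1+|\zeta|$. Squaring and differencing shows that
\[
|I_w|^2\ll\int_{|\bh|\ll1}(1+|\zeta M\bh|)^{-A}d\bh\ll\det(zP_z)^{-1}.
\]
Integration by parts gives
$\bv I_w=2\zeta MI_{\bx w}+(2\pi i)^{-1}I_{\nabla w}$. Applying this
repeatedly, we get
\[
I_w(\zeta,\bv)\ll\det(zP_z)^{-1/2}\big(1+|(zP_z)^{-1}\bv|\big)^{-A},
\]
which proves (a) for $J$.

To treat the derivative, replace $\bx$ by $r\bx$ before
differentiating. Then $r\,\partial_rJ$ is the sum of two integrals of
the same shape as $J$. One has $nw+\bx\cdot\nabla w$ in place of $w$,
and the other has $r\,\partial_rh+2t\,\partial_th$ in place of $h$.
The latter function also satisfies (\ref{eq h}), so (a) follows.

In the situation of (b) we have $|\partial f/\partial y|\gg1$ on the
support of $w$. Thus $J(r,\bo)=\int\sigma(t)h(r,t)\,dt$, where
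$\sigma$ has bounded support and bounded derivatives, and
$\sigma(0)=\sigma_\infty$. Such an integral is $\sigma(0)+O(r^A)$ by
\cite[Lemma 9]{HB96}.

Now let $n$ be even. For an integer $m\ge1$, put
\[
\nu_m(q)=\frac1q\sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}\
\sum_{y\bmod q}e_q\big(a(y^2-m)\big).
\]
Then $\sum_{d\mid q}\nu_m(d)$ is the number of square roots of $m$
modulo $q$, so $\zeta(2s)\sum_q\nu_m(q)q^{-s}$ is Zagier's series
$L(s,4m)$. By \cite[Proposition 3]{Zagier}, this series is a
Dirichlet $L$-function times a Dirichlet polynomial, and
$(4m/\pi)^{s/2}\Gamma(s/2)L(s,4m)$ is invariant under $s\mapsto1-s$.
Moreover $L(s,4m)$ is entire unless $m$ is a square, in which case
its only pole is a simple one at $s=1$, with residue $1$.

We multiply the completed function by $s-\frac12$ and move the line
of integration from $\mathrm{Re}(s)=2$ to $\mathrm{Re}(s)=-1$. This
shows that the indicator function of the squares is
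$m^{-1/2}\sum_q\nu_m(q)\Phi(q/\sqrt m)$, where
\[
\Phi(r)=\frac1{2\pi i}\int_{(2)}\Big(\frac4\pi\Big)^{s/2}
\Gamma\Big(\frac s2\Big)\zeta(2s)\Big(s-\frac12\Big)r^{-s}\,ds.
\]
The only pole of the integrand is at $s=0$. Hence
$\Phi(r)=\frac12+O(r^A)$ and $r^i\Phi^{(i)}(r)\ll_i(1+r)^{-A}$.

By hypothesis $Q(\omega)\asymp|\omega|^2$ on $\bu\wedge\RR^n$, so
$w_1$ is smooth there. We take $m=Q(\omega)$ and apply Poisson
summation over $\Lambda_\bu$. This gives (\ref{eq delta}), where
$J(r,(c_0,\bc'))=0$ for $c_0\neq0$ and
\[
J(r,(0,\bc'))=\int_{\bu\wedge\RR^n}w_1(\omega)
\Phi\big(r/\sqrt{Q(\omega)}\big)e(-\bc'\cdot\omega/r)\,d\omega.
\]
Both $J$ and $r\,\partial_rJ$ are $\ll(1+r)^{-A}(1+|\bc|/r)^{-A}$, so
(a) follows from the range $1\le z\le2$. Part (b) is immediate, and
(c) holds because $Q_\bu$ is definite. \qed

\medskip

Let $M_\bu(B)$ be the contribution of $\bc=\bo$ to (\ref{eq delta}),
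and put $R_\bu(B)=N_\bu(B)-M_\bu(B)$. Let $\mu_\bu$ be the least
length of a nonzero $\bx\in L$ with $f(\bx)=0$, or $\infty$ if there
is none. Set
\[
\mathcal{E}_\bu(B)=\Big(\frac B{\mu_\bu^2}\Big)^{n/4}
+\Big(1+\frac B{|\bu|^2}\Big)^{(n-3)/2}\min(g_\bu,B)^{1/2}.
\]
This is nondecreasing in $B$, and it is $\gg1$. Both of our bounds
for $N_U(B)$ come from the next estimate.

\begin{theorem}\label{thm fibre}
If $B\ge\max(4,|\bu|)$, then $M_\bu(B)\ll B^{n-2+\ve}|\bu|^{2-n}$ and
\[
R_\bu(B)-2^{(n-1)/2}R_\bu(B/2)\ll B^{n/2-1+\ve}\,\mathcal{E}_\bu(B).
\]
\end{theorem}

\subsection{Tools}

We keep the assumption $B\ge\max(4,|\bu|)$. The sums $S_q(\bc)$ are
multiplicative in $q$. For $d\ge1$, put
\[
K_d=\{\bx\in L:M\bx\in dL^*\}.
\]
Translation by $K_d$ preserves $f$ modulo $d$, so $S_d(\bc)=0$ unless
$\bc\in dK_d^*$. Squaring the sum over $\bx$ gives
\begin{equation}\label{eq Gauss}
S_d(\bc)\ll d^{n/2+1}[K_d:dL]^{1/2},
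\end{equation}
with implied constant $1$ when $d$ is odd.

For moduli prime to $2F$ we need cancellation. Put
$a_\bc(m)=m^{-n/2}S_m(\bc)$ if $m$ is a positive integer prime to
$2F$, and $a_\bc(m)=0$ otherwise. Define
\[
b_\bc(m)=a_\bc(m)-2^{3/2}a_\bc(m/2).
\]

\begin{lemma}\label{lem sums}
Suppose that $n$ is odd or that $D(\bc)\neq0$. Then
\[
\sum_{m\le Y}b_\bc(m)\ll Y(B+|\bc|+Y)^\ve\qquad\mbox{for }Y\ge1.
\]
\end{lemma}

\noindent PROOF. Write $D=D(\bc)$ and $X=B+|\bc|+Y$. Both $F$ and $D$
are bounded by a fixed power of $X$. It is enough to find $\alpha$,
independent of $Y$, such that
\begin{equation}\label{eq alpha}
\sum_{m\le Y}a_\bc(m)=\alpha Y^{3/2}+O(YX^\ve)\qquad\mbox{for }Y>0.
\end{equation}
For $m$ prime to $2F$, the evaluation of quadratic Gauss sums gives
\[
a_\bc(m)=\Big(\frac{(-1)^{n-1}F}m\Big)\epsilon_m^n
\sum_{\substack{a\bmod m\\ \gcd(a,m)=1}}\Big(\frac am\Big)^n
e_m\big(-\overline{4aF}\,D\big),
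\]
where $\epsilon_m$ is $1$ or $i$ according as $m\equiv1$ or
$3\pmod4$.

If $n$ is even, the last sum is a Ramanujan sum. Thus
$|a_\bc(m)|\le\gcd(m,D)$, and (\ref{eq alpha}) holds with $\alpha=0$.

If $n$ is odd and $D=0$, then $a_\bc(m)=\phi(m)$ when $m$ is a square
prime to $2F$, and $a_\bc(m)=0$ otherwise. In this case
(\ref{eq alpha}) is the elementary asymptotic formula for the sum of
$t\phi(t)$ over $t\le Y^{1/2}$ prime to $2F$.

Lastly, let $n$ be odd and $D\neq0$. Write $m=m_1m_2$, where every
prime factor of $m_1$ divides $D$ and $\gcd(m_2,D)=1$. Then
$|a_\bc(m_1)|\le m_1$, and $a_\bc(m_1)=0$ unless $m_1\mid D^2$. Also
\[
a_\bc(m_2)=\mu^2(m_2)\chi(m_2)m_2^{1/2},
\]
where $\chi$ is the character modulo $8|FD|$ given by the Jacobi
symbol with numerator $(-1)^{(n-1)/2}D$. For all $Y>0$ we have
\[
\sum_{m\le Y}\mu^2(m)\chi(m)=\beta Y+O(Y^{1/2}X^\ve)
\]
with $0\le\beta\le1$. This is elementary if $\chi$ is principal.
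Otherwise it holds with $\beta=0$, since Hypothesis L gives
$\sum_{m\le Y}\chi(m)\ll Y^{1/2}X^\ve$. We obtain (\ref{eq alpha}) by
partial summation, followed by a sum over the $O(X^\ve)$ values of
$m_1$. \qed

\medskip

Our second tool counts the frequencies $\bc$ that remain.

\begin{lemma}\label{lem lattice}
Let $d\ge1$ be an integer, let $z\ge1$, and let $\rho\ge dz/B$. Put
\[
\gamma=\Big(\frac{[K_d:dL]}{\det P_z}\Big)^{1/2},\qquad
\mathcal{C}=\{\bc\in dK_d^*:0<|P_z^{-1}\bc|\le\rho\}.
\]
Then
\begin{equation}\label{eq gamma}
\gamma^2\ll(dz)^k\min(g_\bu,dz)\ll(dz)^{n-2}
\end{equation}
and
\begin{equation}\label{eq count}
\frac{\rho^{1-n/2}\,\gamma\,\#\mathcal{C}}{\det L}
\ll(1+\rho)^n\,\mathcal{E}_\bu(B).
\end{equation}
\end{lemma}

\noindent PROOF. We have
\[
\gamma^2\asymp\prod_{i=1}^{n-1}\gcd(d,e_i)\min(z,\lambda_i^{-1}).
\]
By (\ref{eq small i}) the factors with $i<l$ are bounded. The factor
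with $i=l$ is at most $\min(g_\bu,dz)$, and each of the remaining $k$
factors is at most $dz$. Since $k+1\le n-2$, this proves
(\ref{eq gamma}).

For a primitive sublattice $L'\subseteq L$, put $K'=K_d\cap L'$ and
\[
\gamma(L')^2=[K':dL']\,\frac{\det L'}{\det(P_zL')}.
\]
Then $\gamma(L)=\gamma$, and the lattice $d^{-1}P_zK'$ has
determinant $\det L'/\gamma(L')^2$. The group $K'/dL'$ embeds in
$K_d/dL$, and the eigenvalues of $P_z$ are bounded. Hence
$\gamma(L')\ll\gamma$.

We may suppose that $\mathcal{C}$ is not empty. Take $L'$ to consist
of the vectors of $L$ orthogonal to $\mathcal{C}$, and let $j\le n-1$
be its rank. The set $P_z^{-1}\mathcal{C}$ lies in the annihilator of
$d^{-1}P_zK'$ in the dual of $d^{-1}P_zK_d$. This annihilator has
rank $n-j$ and determinant
\[
\frac{\det(d^{-1}P_zK')}{\det(d^{-1}P_zK_d)}
=\frac{\gamma^2\det L'}{\gamma(L')^2\det L}.
\]
It contains $n-j$ independent vectors of length at most $\rho$, so
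$\#\mathcal{C}$ is $O(\rho^{n-j})$ divided by this determinant. As
$\gamma(L')\ll\gamma$, the left side of (\ref{eq count}) is therefore
\begin{equation}\label{eq reduced}
\ll\rho^{n/2+1-j}\,\frac{\gamma(L')}{\det L'}.
\end{equation}
There are two cases.

\medskip

\noindent\textit{Case I: $j>n/2+1$.} Here $j-2\ge k$. By
(\ref{eq dets}) and (\ref{eq gamma}), together with
$1\le dz\le\rho B$, the quantity (\ref{eq reduced}) is
\[
\ll\rho^{(n-j)/2}\Big(\frac B{|\bu|^2}\Big)^{(j-2)/2}
\min(g_\bu,\rho B)^{1/2}.
\]
This is satisfactory because $j\le n-1$.

\medskip

\noindent\textit{Case II: $j\le n/2+1$.} Let $L_0$ be the radical of
the restriction of $f$ to $L'$, and let $t$ be its rank. Let
$\Delta\neq0$ be the determinant of the integral bilinear form
induced on $L'/L_0$. The image of $K'$ lies in the kernel of this
form modulo $d$, and that kernel has order at most $|\Delta|$. Thus
\[
[K':dL']\le d^t|\Delta|.
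\]
On the other hand, $|M\bx\cdot\bx'|\le|P_z\bx|\,|\bx'|$. This
inequality passes to the two quotient norms on $(L'/L_0)\otimes\RR$,
and so
\[
|\Delta|\le\frac{\det(P_zL')}{\det(P_zL_0)}\cdot\frac{\det L'}{\det L_0}.
\]
Since $\det(P_zL_0)\ge z^{-t}\det L_0$, we deduce that
\[
\frac{\gamma(L')}{\det L'}\le\frac{(dz)^{t/2}}{\det L_0}.
\]
The form $f$ vanishes on $L_0$. Hence $t\le n/2$, and
$\det L_0\gg\mu_\bu^t$ by Minkowski's theorem if $t\ge1$. It follows
that (\ref{eq reduced}) is
$\ll(1+\rho)^n\big(1+(B/\mu_\bu^2)^{n/4}\big)$, which is again
satisfactory. \qed

\subsection{The proof of Theorem \ref{thm fibre}}

Write $q=dm$, where $m$ is prime to $2F$ and every prime factor of
$d$ divides $2F$. The number of such $d\le Y$ is $O((BY)^\ve)$.

By Lemma \ref{lem delta}(a) and (\ref{eq gamma}) we have
$J(r,\bo)\ll(1+r)^{-A}\log(2+1/r)$. By (\ref{eq Gauss}) and
(\ref{eq gamma}) we have $q^{-n}S_q(\bo)\ll m^{1-n/2}$. Since
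$n\ge5$, the bound for $M_\bu(B)$ follows.

Next apply (\ref{eq delta}) at $B$ and at $B/2$. Up to $O(1)$, the
difference $R_\bu(B)-2^{(n-1)/2}R_\bu(B/2)$ is equal to
\[
\frac{B^{n-2}}{\det L}\sum_d\sum_{\bc\neq\bo}\frac{S_d(\bc)}{d^n}
\sum_{m\ge1}\frac{b_\bc(m)}{m^{n/2}}J\Big(\frac{dm}B,\bc\Big).
\]
In view of Lemma \ref{lem delta}(c), Lemma \ref{lem sums} applies to
every $\bc$ that contributes. By partial summation, the sum over $m$
is
\[
\ll\int_{d/B}^\infty\big(B(1+r)+|\bc|\big)^\ve
\Big(\frac{rB}d\Big)^{1-n/2}\big(|J|+r|\partial_rJ|\big)\frac{dr}r.
\]
We insert Lemma \ref{lem delta}(a) and (\ref{eq Gauss}), and
substitute $\rho=rz$. The powers of $d$ cancel, and the whole
expression is
\[
\ll B^{n/2-1+\ve}\sum_d\iint\limits_{z\ge1,\ dz\le\rho B}
\frac{\rho^{1-n/2}\,\gamma}{(1+\rho)^A\det L}
\sum_{\bo\neq\bc\in dK_d^*}\Big(1+\frac{|P_z^{-1}\bc|}\rho\Big)^{-A}
\frac{dz}z\,\frac{d\rho}\rho.
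\]
Now apply (\ref{eq count}) with $\rho,2\rho,4\rho,\ldots$ in turn.
This shows that the integrand is
$\ll(1+\rho)^{n-A}\mathcal{E}_\bu(B)$. For given $\rho$, the sum over
$d$ and the integral over $z$ contribute $O((\rho B)^\ve)$. Since
$\rho\ge1/B$, the theorem follows. \qed

\section{The lower bound}

In this section we use the upper bound $N_V(B)\ll B^{n-1+\ve}$. It is
proved in \S5, which does not depend on the present section.

\subsection{Preliminaries}

The real points of the nonsingular variety $V$ are Zariski dense. So
we can choose a real vector $\bx_0=(y_0,\omega_0)$ on the cone over
$U$, with $|\bx_0|=\frac12$ and $y_0\neq0$, whose plane contains a
real unit vector $\bu_0$ with $F(\bu_0)\neq0$. Take $w$ with
$w(\bx_0)>0$, supported in the unit ball and away from both the
hyperplane $y=0$ and the cone over $V\setminus U$.

Fix a small $\eta>0$ and put $T=B^{1/2-\eta}$. Consider the primitive
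vectors $\bu$ for which $\bu/T$ lies in a small fixed ball about
$\bu_0$. There are $\gg T^n$ of them, and each has
$\sigma_\infty\gg1$ and $\lambda_{n-1}\gg1$. Let $\mathcal{P}$
consist of those which also satisfy the following conditions:
\begin{enumerate}
\item[(i)] no prime $p>p_0$ divides $e_{n-2}$;
\item[(ii)] $p^\nu\nmid F(\bu)$ for each prime $p\le p_0$; and
\item[(iii)] $\mu_\bu>TB^{-\eta/(2n)}$.
\end{enumerate}
We claim that $\#\mathcal{P}\gg T^n$ for suitable constants $p_0$ and
$\nu$.

If (i) fails, then $\bu$ reduces into the locus of corank at least
$2$ modulo some prime $p>p_0$. This locus has codimension at least
$2$ by Lemma \ref{lem geometry}. For any such locus, the upper
density of the integer vectors with this property tends to $0$ as
$p_0\to\infty$; see \cite{Ekedahl} or \cite[Lemma 5.1]{Poonen}. Once
$p_0$ is fixed, the density of the vectors failing (ii) tends to $0$
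as $\nu\to\infty$. By (\ref{eq incidence}) and the upper bound, the
number of vectors failing (iii) is
\[
\ll T^2\big(TB^{-\eta/(2n)}\big)^{n-2+\ve}=o(T^n).
\]
This proves the claim.

\subsection{The cardinality $N_U(B)$}

Let $\bu\in\mathcal{P}$. Then $g_\bu\ll1$, and (\ref{eq Gauss}) gives
\begin{equation}\label{eq good S}
q^{-n}S_q(\bo)\ll q^{-3/2}\gcd(q,F(\bu))^{1/2}.
\end{equation}
The implied constant is $1$ when $q$ is a power of a prime $p>p_0$.
By Lemma \ref{lem delta}(b) it follows that
\[
M_\bu(B)=\frac{B^{n-2}}{|\bu|^{n-2}}
\Big(\sigma_\infty\prod_p\sigma_p+O(B^{-1/2+\ve})\Big),
\]
where $\sigma_p=\sum_{i\ge0}p^{-in}S_{p^i}(\bo)$ is the $p$-adic
density of zeros of $f$ on $L_\bu$.

By (\ref{eq good S}), the product over $p>p_0$ is $\gg B^{-\ve}$. For
$p\le p_0$, condition (ii) confines $f$ to finitely many classes of
nondegenerate forms over $\ZZ_p$. Each is isotropic because $n\ge5$,
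and so $\sigma_p\gg1$. Since $(n-1)/2<n-2$, we conclude that
\[
M_\bu(B)-2^{(n-1)/2}M_\bu(B/2)\gg B^{n/2-1+(n-2)\eta-\ve}.
\]
On the other hand, (iii) gives
\[
\mathcal{E}_\bu(B)\ll B^{(n/2+1/4)\eta}+B^{(n-3)\eta}
\ll B^{(n-9/4)\eta}.
\]
As $N_\bu(B/2)\ge0$, Theorem \ref{thm fibre} now shows that
$N_\bu(B)\gg B^{n/2-1+(n-2)\eta-\ve}$. Therefore
\begin{equation}\label{eq lower sum}
\sum_{\bu\in\mathcal{P}}N_\bu(B)\gg B^{n-1-2\eta-\ve}.
\end{equation}

Every vector counted here is a multiple of a primitive vector $\bx$
representing a point of $U$, with $|\bx|\le B$. A given $\bx$ has
$O(B/|\bx|)$ relevant multiples, and by (\ref{eq incidence}) it
occurs for $O(B/|\bx|)$ vectors $\bu$. By the upper bound, the points
with $|\bx|\le B^{1-2\eta}$ therefore contribute
$O(B^{n-1-4\eta+\ve})$ to (\ref{eq lower sum}). The others contribute
$O(B^{4\eta}N_U(B))$. Hence $N_U(B)\gg B^{n-1-7\eta}$, and $\eta$ is
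arbitrary.

\section{The upper bound}

\subsection{Preliminaries}

Now take $w$ to be $1$ for $\frac12\le|\bx|\le1$ and $0$ for
$|\bx|\ge2$. By the remark preceding (\ref{eq incidence}),
\begin{equation}\label{eq cover}
N_V(B)-N_V(B/2)\le\sum_{|\bu|\le2B^{1/2}}N_\bu(B).
\end{equation}
Here and below $\bu$ runs over primitive vectors. We write
$\bu\sim T$ for $T\le|\bu|<2T$, and we suppose that
$1\le T\le2B^{1/2}$. We first dispose of the singular quadrics.

\begin{lemma}\label{lem singular}
The sum of $N_\bu(B)$ over $\bu\sim T$ with $F(\bu)=0$ is
$O(B^{n-1+\ve})$.
\end{lemma}

\noindent PROOF. The lattice $\Lambda_\bu$ is generated by vectors of
length $O(T)$, so $N_\bu(B)\ll B^{n-1}T^{2-n}$. This suffices for the
$O(T^{n-2})$ vectors $\bu$ for which $Q_\bu$ has corank at least $2$.

There remain $O(T^{n-1})$ vectors of corank $1$. For each of them,
choose a primitive $\omega_1\in\Lambda_\bu$ with $|\omega_1|\ll T$
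and $Q(\omega_1)\neq0$. The equation $y^2=Q(\omega)$ may be written
\[
Q(\omega_1)y^2-Q(\omega_1,\omega)^2=Q'(\omega),
\]
where $Q'$ is a nonzero quadratic form on $\Lambda_\bu/\ZZ\omega_1$.
In a reduced basis of this quotient, the relevant cosets lie in a box
with $O(B^{n-2}|\omega_1|T^{2-n})$ points, all of whose sides are
$\gg B/T$.

A coset with $Q'\neq0$ contains $O(B^\ve)$ solutions, by the usual
divisor bound for the representations of a nonzero integer by a
nondegenerate binary form. The form $Q'$ vanishes on a proportion
$O(T/B)$ of the box, and each such coset contains $O(B/|\omega_1|)$
solutions. Thus $N_\bu(B)\ll B^{n-2+\ve}T^{3-n}$. The total is
$O(B^{n-2+\ve}T^2)$, as required. \qed

\medskip

Next we show that $g_\bu$ is seldom large.

\begin{lemma}\label{lem g}
The sum of $\min(g_\bu,B)^{1/2}$ over $\bu\sim T$ with $F(\bu)\neq0$
is $O(T^{n-1}B^{1/2+\ve})$.
\end{lemma}

\noindent PROOF. This is trivial for $n\ge7$. Let $n=5$ or $6$, so
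that $g_\bu=e_2/\lambda_2$. By (\ref{eq F}),
\begin{equation}\label{eq big square}
e_2^{n-2}\mid F(\bu),\qquad F(\bu)\ll T^{2n-4}\lambda_2^{n-2}.
\end{equation}
Choose unimodular coordinates $\bu=(u_1,\bu')$ in which $F$ contains
the monomial $u_1^{2n-4}$. The locus of corank at least $2$ has
codimension at least $2$, so some nonzero integer form $F_1(\bu')$
vanishes on it. After multiplying $F_1$ by a constant, we may assume
that every prime factor of $e_2$ divides $F_1(\bu')$. The
$O(T^{n-1})$ vectors with $F_1(\bu')=0$ make an acceptable
contribution.

Fix $\bu'$ with $F_1(\bu')\neq0$. By (\ref{eq big square}), both
$e_2$ and $\lambda_2^{-1}$ are $O(T^2)$. So there are $O(B^\ve)$
choices for $e_2$, together with a dyadic range
$\lambda<\lambda_2\le2\lambda$. Fix such a choice, and factor
$F(u_1,\bu')$ into $2n-4$ linear factors in $u_1$.

Over $\CC$, the second relation in (\ref{eq big square}) places $u_1$
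in one of $O(1)$ intervals of length $O(T\lambda^{1/2})$. Over the
algebraic closures of the fields $\QQ_p$ with $p\mid e_2$, the first
relation places $u_1$ in one of $O(B^\ve)$ residue classes to a
modulus $\gg e_2^{1/2}$. The number of values of $u_1$ is therefore
\[
\ll B^\ve\big(1+T(\lambda/e_2)^{1/2}\big),
\]
and they contribute $O(B^\ve(B^{1/2}+T))$. Summing over $\bu'$
completes the proof. \qed

\subsection{The proof of the upper bound}

Suppose that
\begin{equation}\label{eq induction}
N_V(B)\ll B^{n-1+\delta}
\end{equation}
for some $\delta\in(0,1]$. This holds with $\delta=1$, because $G$
has $O(B^n)$ rational points of height at most $B$ \cite{Schmidt}. We
shall show that it then holds with $\delta(1-1/(2n))$ in place of
$\delta$.

Let $B$ be large, and let $W\asymp B^{\delta/(2n)}$ be a power of
$2$. Suppose that $|\bu|\le2B^{1/2}$ and $F(\bu)\neq0$. We apply
Theorem \ref{thm fibre} at the heights $B,B/2,\ldots,2B/W$ and
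telescope, getting
\begin{equation}\label{eq telescope}
N_\bu(B)\ll W^{(n-1)/2}\Big(N_\bu(B/W)+\frac{B^{n-2+\ve}}{|\bu|^{n-2}}
+B^{n/2-1+\ve}\mathcal{E}_\bu(B)\Big).
\end{equation}
We sum each term in the bracket over $\bu$. In what follows, $\bx$
runs over primitive integer points on the cone over $V$.

For the first term, (\ref{eq incidence}) and (\ref{eq induction})
give
\[
\sum_\bu N_\bu(B/W)\ll\sum_{|\bx|\le2B/W}\frac B{W|\bx|}\cdot
\frac B{|\bx|}\ll W\Big(\frac BW\Big)^{n-1+\delta}.
\]
The second term sums to $O(B^{n-1+\ve})$. For the third term, the
same two estimates give
\[
\sum_\bu\Big(\frac B{\mu_\bu^2}\Big)^{n/4}
\ll B^{n/2}+\sum_{|\bx|\le B^{1/2}}\Big(\frac B{|\bx|^2}\Big)^{n/4}
\frac B{|\bx|}\ll B^{(n+\delta)/2},
\]
since $n-1>n/2+1$. By Lemma \ref{lem g}, the remaining part of
$\mathcal{E}_\bu(B)$, summed over $\bu\sim T$, is
\[
\ll\Big(\frac B{T^2}\Big)^{(n-3)/2}T^{n-1}B^{1/2+\ve}
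=B^{n/2-1+\ve}T^2\ll B^{n/2+\ve}.
\]

We insert these bounds into (\ref{eq telescope}), and use
(\ref{eq cover}) and Lemma \ref{lem singular}. Since
$W^{(n-1)/2}\ll B^{\delta/4}$ and $n\ge5$, the result is
\[
N_V(B)-N_V(B/2)\ll\frac{B^{n-1+\delta}}{W^{(n-3)/2}}
+B^{n-1+3\delta/4+\ve}\ll B^{n-1+\delta(1-1/(2n))}.
\]
A dyadic summation gives the same bound for $N_V(B)$. After finitely
many repetitions we have $\delta<\ve$, and hence
\[
N_U(B)\le N_V(B)\ll B^{n-1+\ve}.
\]
Together with \S4, this proves Theorems \ref{thm GM} and
\ref{thm all}.

\end{document}
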